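# Pre-Supernova Neutrinos from Proton Recoils in Large Direct Detection Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nearby massive star announces its collapse through MeV neutrinos. Dark matter detectors can record them by coherent scattering, but the benchmark design, 300 tonnes of argon, needs a 0.6 keV threshold and sees only the tail of the spectrum. We show that a hydrogen target of equal mass does much better with a threshold of 6.9 keV. Stellar models that give 24 and 68 argon events on a background of 59 in the last 12 hours give at least 79 and 216 proton recoils on a background of at most 13. At one false alert per century, the range of a counting alarm grows by a factor of at least 2.4. For a two-day silicon core-burning stage at 200 pc, hydrogen warns at least 42 hours before collapse with 80% probability. No analysis of the argon data can raise an alarm during that stage with probability above 1.6%. On the same flux, hydrogen outperforms KamLAND for either mass ordering, and it matches JUNO for the inverted ordering with one eighth of the protons. The results are analytic and refer to an idealized detector that has not been built.

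## I. Introduction

In the last days of its life, a massive star cools by emitting MeV neutrinos [1–4]. These pre-supernova (pre-SN) neutrinos report on the burning of the core, and they arrive early enough to alert other observatories.

Operating alarms use inverse beta decay (IBD), which detects only $\bar\nu_e$ and so depends on the mass ordering. The joint KamLAND and Super-Kamiokande system [5] has recently been studied with a light-curve likelihood [6,7]. For a $15M_\odot$ star at 150 pc and one false alert per century, its expected warning is up to 14.7 h for normal ordering (NO) and 4.8 h for inverted ordering (IO) [7]. JUNO projects 141 h and 84 h at one false alert per year [8].

Raj, Takhistov and Witte [9] pointed out that large dark matter detectors see all six species through coherent neutrino-nucleus scattering. Their best configuration was 300 t of argon with a 0.6 keV threshold. It gave tens of events at 200 pc, and a local $3\sigma$ excess about 10 h before the collapse of a $30M_\odot$ star. Later studies kept heavy targets and assumed still lower thresholds: 0.1 keV in xenon [10], and 1 eV in PbWO$_4$, where the warning is of order 10 s [11].

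Here we consider the lightest target instead. The proton has almost no weak charge, but its axial coupling gives 43% of the argon cross section per unit mass. Its recoils are 40 times more energetic, and their spectrum rises toward the kinematic endpoint. Neutrino-proton elastic scattering was proposed for the supernova burst by Beacom, Farr and Vogel [12] (see also [13]), with scintillator thresholds near 200 keV that exclude pre-SN neutrinos. Hydrogen is also being developed as a dark matter target at the kilogram scale [14]. To our knowledge, this channel has not been applied to pre-SN neutrinos.

Section II defines the detectors, and Sec. III the signal and background fluxes. Section IV derives the recoil rates. Section V gives the event numbers, the warning times and a limit on every argon alarm. Section VI concludes.

## II. Large Direct Detection Experiments

We label a recoil of energy $E_r$ on a nucleus of mass $m$ by

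$$y=\tfrac12 mE_r .\tag{1}$$

A neutrino of energy $E\ll m$ can produce this recoil only if $E^2\ge y$. For hydrogen we set the threshold at $y_0=(1.8\ {\rm MeV})^2$, or 6.9 keV, just above the endpoint of the solar CNO continuum. We use two windows:

- a narrow window, $3.24<y/{\rm MeV}^2<9$, or 6.9–19.2 keV;
- a wide window, $3.24<y/{\rm MeV}^2<16$, or 6.9–34.1 keV.

Table I lists the targets. The argon, germanium and silicon thresholds are those of Ref. [9].

| Target | $w$ | Threshold [keV] | $y_{\rm th}$ [MeV$^2$] | Lowest $E$ [MeV] |
|---|---|---|---|---|
| H | 4.80 | 6.9 | 3.24 | 1.80 |
| Ar | 11.22 | 0.6 | 11.17 | 3.34 |
| Ge | 21.17 | 0.04 | 1.356 | 1.16 |
| Si | 6.461 | 0.08 | 1.048 | 1.02 |

*Table I. Targets and their couplings per unit mass $w$, defined in Sec. IV. For Ge and Si, $w$ is summed over the isotopes of Ref. [9] and $y_{\rm th}$ is the rate-weighted mean.*

As in the main analysis of Ref. [9], we assume full efficiency, perfect resolution and only neutrino-induced backgrounds. The hydrogen windows are wide enough that solar neutrino-electron scattering matters. We assume that 99% of electron recoils are rejected, and we also treat the case of no rejection. The target mass is 300 t unless stated otherwise.

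## III. Pre-Supernova Neutrino Signal and Backgrounds

### A. Pre-supernova neutrino flux

We use two descriptions of the signal, both at 200 pc.

The first consists of the $15M_\odot$ and $30M_\odot$ models of Patton et al. [3], which Ref. [9] used. We need only the counts that Ref. [9] tabulates for the last 12 h, and we assume nothing further about the spectrum or light curve. Per tonne, these are

$$(n_{\rm Ge},\,n_{\rm Si},\,n_{\rm Ar})=\begin{cases}(3.00,\ 1.09,\ 0.0787), & 15M_\odot,\\ (7.02,\ 2.49,\ 0.228), & 30M_\odot.\end{cases}\tag{2}$$

That table gives each result twice, as a count and as a one-event distance, and the two differ by up to 5%. In Eq. (2) we have taken the lowest Ge and highest Si readings, including rounding. This is the choice least favorable to hydrogen.

The second is a benchmark for early warning: silicon core burning in the $20M_\odot$ star of Ref. [1], which radiates $3.1\times10^{45}$ erg/s for two days. For the spectrum we adopt the fitting form of Ref. [15],

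$$\frac{d\phi}{dE}=\Phi\,\frac{E^4e^{-E/\theta}}{24\,\theta^5},\qquad \theta=0.30\ {\rm MeV},\tag{3}$$

cut off at 10 MeV. The mean energy of 1.5 MeV is the typical value quoted in Ref. [15], and the power 4 is our choice. The total flux is then $\Phi=2.70\times10^8\ {\rm cm^{-2}s^{-1}}$. This benchmark describes pair annihilation only.

### B. Neutrino backgrounds

Fluxes are those listed for SNOLAB in Ref. [9], except where noted.

**1. Solar neutrinos.** The $pp$, $^7$Be, $pep$ and CNO continuum neutrinos lie below 1.8 MeV and cannot reach the hydrogen windows. For $^8$B we use the standard fit $d\phi/dE\propto E^2(15.1\ {\rm MeV}-E)^{2.75}$ [16]. For hydrogen we take the measured flux, $5.25\times10^6\ {\rm cm^{-2}s^{-1}}$ [17]. For argon we keep the lower value $4.59\times10^6$ of Ref. [9]. The CNO electron-capture lines carry at most $8\times10^{-4}$ of their parent fluxes [18]. Together with $hep$ neutrinos they add $3.1\times10^5\ {\rm cm^{-2}s^{-1}}$.

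**2. Reactor neutrinos.** We count the entire flux, $6.0\times10^5\ {\rm cm^{-2}s^{-1}}$, as lying above threshold.

**3. Geo-neutrinos.** Less than 7% of the uranium flux and 4% of the thorium flux exceed 1.8 MeV [19]. They add $5.2\times10^5\ {\rm cm^{-2}s^{-1}}$.

All sources other than $^8$B therefore total at most $1.43\times10^6\ {\rm cm^{-2}s^{-1}}$ above 1.8 MeV.

## IV. Nuclear Recoil Rates

At leading order in $E/m$, the elastic cross section is [9,12]

$$\frac{d\sigma}{dy}=\frac{G_F^2}{2\pi}\left[Q_W^2\left(1-\frac{y}{E^2}\right)+g_A^2\left(1+\frac{y}{E^2}\right)\right].\tag{4}$$

Here $Q_W=(1-4\sin^2\theta_W)Z-N$ and $\sin^2\theta_W=0.2387$. The axial term is absent for a spin-zero nucleus. For the proton, $g_A=1.27$ and the vector term is a 0.1% effect, which we drop. Recoil, form-factor and strange-quark corrections are at the level of several percent or less.

A target of mass $M$ has the event rate

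$$\frac{dR}{dy}=M\kappa w\int_{\sqrt y}^\infty dE\,\frac{d\phi}{dE}\,k(y,E),\tag{5}$$

where $\kappa=G_F^2/(4\pi m_u)=2.54\times10^{-15}\ {\rm cm^2\,MeV^{-2}\,t^{-1}}$. For coherent (C) and hydrogen (H) targets,

$$w_C=\frac{Q_W^2}{A},\quad k_C=2\left(1-\frac y{E^2}\right);\qquad w_H=\frac{3g_A^2}{1.008},\quad k_H=\frac23\left(1+\frac y{E^2}\right).\tag{6}$$

With $x=E^2$ and $(a)_+=\max(a,0)$, the kernels integrated above a threshold $y$ are

$$K_C(y)=\frac{(x-y)_+^2}{x},\qquad K_H(y)=\frac{(x-y)_+\,(x+y/3)}{x}.\tag{7}$$

The coherent response turns on quadratically and the proton response linearly. With the thresholds of Table I, $w_HK_H>w_{\rm Ar}K_C$ for every neutrino between 1.8 and 5.4 MeV.

*Relation between the two channels.* Multiply the $y$ of each proton recoil by an independent random number $v\in(0,1)$ with density $\frac32\sqrt v$. The product $y'=vy$ has the distribution

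$$\int_{y'}^{x}\frac23\left(1+\frac yx\right)\frac32\sqrt{\frac{y'}{y}}\;\frac{dy}{y}=2\left(1-\frac{y'}{x}\right).\tag{8}$$

This is $k_C$ at every neutrino energy. Keeping each event with probability $M_Cw_C/(M_Hw_H)$, when this is at most one, therefore reproduces the data of a coherent detector for any flux. Since $v<1$, only proton events above the same $y_{\rm th}$ are needed, which means a recoil threshold $A$ times higher.

Hydrogen is thus at least as informative in Blackwell's sense [20] as an equal mass of $^4$He, $^{12}$C, $^{16}$O or $^{20}$Ne, all of which have $w<4.80$. The same holds for argon at a mass ratio of 2.34. The larger gains found below come from the steep fall of the pre-SN spectrum.

*Background rates.* Let $z=\sqrt y/(15.1\ {\rm MeV})$. Averages over the $^8$B spectrum are beta integrals:

$$g(y)\equiv\tfrac12\langle k_C\rangle=(1-z)^{4.75}(1+4.75z),\tag{9}$$

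$$\tfrac32\langle k_H\rangle=g(y)+27.3\,z^2(1-z)^{3.75}\le1.15 .\tag{10}$$

The maximum in Eq. (10) is at $z=1/4.75$. For the other sources we use $\frac32k_H\le2$. The hydrogen background is then

$$\frac{dB}{dy}\le\tfrac23M\kappa w_H\,(1.15\times5.25+2\times1.43)\times10^6\ {\rm cm^{-2}s^{-1}}=1.87\ {\rm day^{-1}MeV^{-2}}.\tag{11}$$

For solar neutrinos scattering on electrons, $d\sigma/dE_r\simeq(2G_F^2m_e/\pi)(g_L^2+g_R^2)$ at these energies. A survival probability of 0.55 gives $\langle g_L^2+g_R^2\rangle=0.39$. With a total flux of $6.5\times10^{10}\ {\rm cm^{-2}s^{-1}}$, this yields $14.4\ {\rm day^{-1}MeV^{-2}}$ before rejection. Adding 1% of it to Eq. (11) gives

$$B_{\rm narrow}=11.6\ {\rm day^{-1}},\qquad B_{\rm wide}=25.8\ {\rm day^{-1}}.\tag{12}$$

A smaller true background can be padded with random dummy events, so we may use these upper bounds as equalities.

For argon above 0.6 keV, $\int2g\,dy=34.7\ {\rm MeV^2}$. The $^8$B flux alone then gives $B=117.6\ {\rm day^{-1}}$.

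*Benchmark signal rates.* With $u=\sqrt y/\theta$, the averages over Eq. (3) are

$$\langle K_H\rangle=\frac{\theta^2e^{-u}}{24}\left(\tfrac83u^5+\tfrac{64}3u^4+104u^3+344u^2+720u+720\right),\tag{13}$$

$$\langle K_C\rangle=\frac{\theta^2e^{-u}}{24}\left(8u^4+72u^3+312u^2+720u+720\right),\tag{14}$$

$$\tfrac12\langle k_C\rangle=\frac{e^{-u}}{12}\left(u^3+5u^2+12u+12\right).\tag{15}$$

The narrow hydrogen window runs from $u=6$ to $u=10$, and the difference of Eq. (13) between these points is $0.714\ {\rm MeV^2}$. The argon threshold is at $u=11.14$, where Eq. (14) gives $0.0147\ {\rm MeV^2}$. The signal rates are

$$S_H=60.8\ {\rm day^{-1}},\qquad S_{\rm Ar}=2.93\ {\rm day^{-1}}.\tag{16}$$

## V. Detection Sensitivity

We use a sliding-window alarm, which is on whenever the preceding interval $\Delta$ contains at least $n$ events. It switches on when an event arrives and finds $n-1$ others in the window. For Poisson background its false-alert rate is therefore exactly

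$$f=B\,e^{-B\Delta}\frac{(B\Delta)^{n-1}}{(n-1)!}.\tag{17}$$

This includes all trials. We require one false alert per century, $f\le2.74\times10^{-5}\ {\rm day^{-1}}$, as in Ref. [7]. We assess first the final 12 hours and then the earlier silicon core-burning stage.

### A. The last twelve hours

The counts in Eq. (2) bound the proton signal through two pointwise inequalities. Define

$$a=\left(\frac{y_0-y_{\rm Ge}}{y_0-y_{\rm Si}}\right)^2=0.7387 .$$

For every $x>0$,

$$K_H(y_0)\ \ge\ \frac{K_C(y_{\rm Ge})-a\,K_C(y_{\rm Si})}{1-a},\tag{18}$$

$$K_H(16\ {\rm MeV^2})\ \le\ 1.43\,K_C(y_{\rm Ar}).\tag{19}$$

To prove Eq. (18), note that $(x-y_{\rm Ge})_+/(x-y_{\rm Si})$ is nondecreasing for $x>y_{\rm Si}$ and equals $\sqrt a$ at $y_0$. The right side is therefore nonpositive for $x\le y_0$. For $x>y_0$ it equals $(x-y_0)(x-x_2)/x$, where $x_2=(y_{\rm Ge}+\sqrt a\,y_{\rm Si})/(1+\sqrt a)>0$. This is smaller than $K_H(y_0)$.

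To prove Eq. (19), put $t=x-y_{\rm Ar}$ in MeV$^2$. Where $K_H\ne0$, the ratio $K_H/K_C$ is $1+11.67/t-79.7/t^2$, whose maximum is 1.427.

Now subtract Eq. (19) from Eq. (18) and integrate over the fluence, which is nonnegative. The wide-window count obeys

$$N_H\ \ge\ Mw_H\left[\frac{n_{\rm Ge}/w_{\rm Ge}-a\,n_{\rm Si}/w_{\rm Si}}{1-a}-1.43\,\frac{n_{\rm Ar}}{w_{\rm Ar}}\right].\tag{20}$$

Equation (2) gives $N_H\ge79$ for $15M_\odot$ and $N_H\ge216$ for $30M_\odot$. The first term involves a cancellation, which is why we took the least favorable readings. The counts as printed in Ref. [9] would give 138 and 261.

Take $\Delta=12$ h. Equation (17) requires $n=35$ for hydrogen and $n=102$ for argon. A Poisson variable of mean at least $n$ reaches $n$ with probability above one half. An alarm by the time of collapse is thus more likely than not once the signal reaches 22.1 events in hydrogen or 43.2 in argon. This holds for any light curve. Scaling the signal as the inverse square of the distance gives Table II.

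| Target | Signal, $15M_\odot$ | Signal, $30M_\odot$ | Background | Range, $15M_\odot$ | Range, $30M_\odot$ |
|---|---|---|---|---|---|
| Ar, above 0.6 keV | 23.6 [9] | 68.4 [9] | 58.8 | 148 pc | 252 pc |
| H, 6.9–34.1 keV | $\ge79$ | $\ge216$ | $\le12.9$ | $\ge378$ pc | $\ge625$ pc |

*Table II. Events in the last 12 h at 200 pc for 300 t targets, and the range of the counting alarm at one false alert per century.*

The monitored volume grows by a factor of at least 15. Weighting events in time or energy would extend the range of both detectors. The limit in Sec. V C allows for all such refinements.

### B. Warning from silicon core burning

For the benchmark we use the narrow window with $\Delta=6$ h and $n=15$. Equation (17) gives 0.8 false alerts per century. The first six hours of the stage contain $(60.8+11.6)/4=18.1$ expected events, so

$$P(\text{alarm within 6 h})\ \ge\ P(N\ge15)=0.80 .\tag{21}$$

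The stage lasts 48 h and precedes collapse, so the warning is **at least 42 h, with 80% probability**. Choosing instead $\Delta=12$ h and $n=22$ gives at least 36 h with 99% probability.

The warning survives several less favorable assumptions. Each case below changes one assumption and keeps $f$ within the limit.

- **Softer spectrum.** At the same luminosity, a mean energy of 1.29 MeV gives $S=36\ {\rm day^{-1}}$. With $\Delta=12$ h and $n=22$, the probability of a 36 h warning is 66%.
- **No electron rejection.** The background rises to $94\ {\rm day^{-1}}$. With $\Delta=24$ h and $n=146$, the probability of a 24 h warning is 77%.
- **Smaller target.** For 50 t of hydrogen, $\Delta=24$ h and $n=12$ give a 24 h warning with probability 55%.
- **Methane.** A 300 t methane target holds 75 t of hydrogen, so $S=15.3\ {\rm day^{-1}}$. By Eq. (9), $^8$B scattering on carbon adds $8.6\ {\rm day^{-1}}$ in the same recoil window, and the total is $B=11.8\ {\rm day^{-1}}$. With $\Delta=48$ h and $n=50$, the alarm fires within the stage with probability 73%.

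### C. A limit on every argon alarm

Consider any alarm built from the times and energies of argon recoils above 0.6 keV. Let $\mathcal A$ be the event that it fires during the stage, of duration $W=2$ days. The false-alert requirement gives $P_0(\mathcal A)\le fW$ under background alone.

Let $s(y)$ and $b(y)$ be the signal and $^8$B rates, and let $L$ be the Poisson likelihood ratio. Its second moment under background is $\langle L^2\rangle_0=e^{\chi^2}$, with $\chi^2=W\int dy\,s^2/b$. By the Cauchy–Schwarz inequality,

$$P_1(\mathcal A)=\langle L\,\mathbf 1_{\mathcal A}\rangle_0\ \le\ \sqrt{fW}\;e^{\chi^2/2}.\tag{22}$$

Additional backgrounds can only lower $\chi^2$.

The ratio $s/b$ is largest at threshold. To see this, let $r(E)$ be the ratio of the signal flux to the $^8$B flux. Between 3.3 and 10 MeV, with $E$ in MeV,

$$\frac{d\ln r}{dE}=\frac2E-\frac1\theta+\frac{2.75}{15.1-E}<0,$$

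and $r$ vanishes above 10 MeV. For $y>y_{\rm Ar}$, the function $q(E)=(E^2-y)_+/(E^2-y_{\rm Ar})$ is nondecreasing. Average over the $^8$B flux weighted by $k_C(y_{\rm Ar},E)$. Chebyshev's inequality for oppositely ordered functions gives

$$\frac{s(y)}{b(y)}=\frac{\langle rq\rangle}{\langle q\rangle}\le\langle r\rangle=\frac{s(y_{\rm Ar})}{b(y_{\rm Ar})}=\frac{2.70\times10^8\times2.60\times10^{-3}}{4.59\times10^6\times0.625}=0.244,\tag{23}$$

where we used Eqs. (9) and (15). Hence $\chi^2\le0.244\,S_{\rm Ar}W=1.43$, and

$$P_1(\mathcal A)\le1.6\% .\tag{24}$$

Even doubling the signal raises this bound only to 13%. The limit applies to the benchmark stage. It does not conflict with the 10 h warning of Ref. [9], which comes from later and hotter phases of a different model that includes $\beta$ processes.

### D. Comparison with inverse beta decay

The IBD cross section is $9.52\times10^{-44}\,(E_ep_e/{\rm MeV^2})\ {\rm cm^2}$, with $E_e=E-1.293$ MeV [21]. Using $E_ep_e\le E_e^2-m_e^2/2$, its average over Eq. (3) is at most $3.31\times10^{-44}\ {\rm cm^2}$.

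We take a production ratio $\bar\nu_x/\bar\nu_e=0.19$ and survival probabilities of 0.68 (NO) and 0.022 (IO) [7]. The $\bar\nu_e$ share of the total flux is then 0.268 or 0.075. On the same protons, elastic scattering in the narrow window gives 1.6 (NO) or 5.8 (IO) times as many events as IBD.

Table III applies the same six-hour rule to each detector. For KamLAND we take $5.98\times10^{31}$ protons [22], full efficiency and the background of Ref. [7]. For JUNO we take $1.45\times10^{33}$ protons [23], with the efficiency of 0.83 and the background quoted in Ref. [2].

| Detector | $S$ [day$^{-1}$] | $B$ [day$^{-1}$] | $n$ | Alarm within 6 h |
|---|---|---|---|---|
| **H, 6.9–19.2 keV** | **61** | **11.6** | **15** | **80%** |
| Ar, above 0.6 keV | 2.9 | 118 | any rule | $\le1.6\%$ |
| Ar, 0.17–0.48 keV | 72 | 30 | 25 | 55% |
| KamLAND, NO | 12.4 | 0.19 | 4 | 39% |
| KamLAND, IO | 3.5 | 0.19 | 4 | 1.5% |
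| JUNO, NO | 249 | 16.8 | 18 | $\simeq100\%$ |
| JUNO, IO | 70 | 16.8 | 18 | 81% |

*Table III. Silicon core burning at 200 pc, with $f\lesssim1$ per century. The recoil detectors have mass 300 t, and their rows hold for either ordering. The third row gives argon the same window in $y$ as hydrogen.*

Hydrogen at 6.9 keV does better than argon at 0.17 keV. It reaches JUNO's IO performance with $1.8\times10^{32}$ protons. We have not counted the IBD events in the hydrogen itself, which would add up to 37 (NO) or 10 (IO) per day.

## VI. Summary

Neutrino-proton elastic scattering lets a recoil detector observe pre-SN neutrinos without a sub-keV threshold. For the stellar models and target mass of Ref. [9], it gives more than three times the signal on less than a quarter of the background, with a threshold eleven times higher. For the silicon core-burning benchmark it gives a 42 h warning at one false alert per century, independent of the mass ordering. No analysis of the 0.6 keV argon data can give a reliable warning during that stage.

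These results have limits. JUNO remains more sensitive for the normal ordering, and we have not modeled Super-Kamiokande. The 42 h figure belongs to one benchmark, whereas Table II holds for every spectrum and light curve consistent with the counts of Ref. [9]. Hydrogen targets for dark matter are at present many orders of magnitude smaller than the one considered here. A real detector would also have to control tritium, $^{14}$C, neutrons, and leakage of $pep$ and CNO recoils across the threshold.

## References

1. A. Odrzywolek, M. Misiaszek and M. Kutschera, Astropart. Phys. **21**, 303 (2004).
2. C. Kato, K. Ishidoshiro and T. Yoshida, Annu. Rev. Nucl. Part. Sci. **70**, 121 (2020).
3. K. M. Patton, C. Lunardini, R. J. Farmer and F. X. Timmes, Astrophys. J. **851**, 6 (2017).
4. C. Kato et al., arXiv:2603.09810.
5. S. Abe et al. (KamLAND and Super-Kamiokande), Astrophys. J. **973**, 140 (2024).
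6. A. Sheshukov, A. Vishneva and A. Habig, JCAP **12** (2021) 053.
7. K. Saito et al., arXiv:2601.15691.
8. A. Abusleme et al. (JUNO), JCAP **01** (2024) 057.
9. N. Raj, V. Takhistov and S. J. Witte, Phys. Rev. D **101**, 043008 (2020), arXiv:1905.09283.
10. J. Aalbers et al., arXiv:2203.02309.
11. P. Eller, N. Ferreiro Iachellini, L. Pattavina and L. Shtembari, arXiv:2205.03350.
12. J. F. Beacom, W. M. Farr and P. Vogel, Phys. Rev. D **66**, 033001 (2002).
13. B. Dasgupta and J. F. Beacom, Phys. Rev. D **83**, 113006 (2011).
14. N. F. Bell et al., arXiv:2305.04690; see also the HydroX proposal described in arXiv:2208.11017.
15. M. Misiaszek, A. Odrzywolek and M. Kutschera, Phys. Rev. D **74**, 043006 (2006).
16. J. N. Bahcall, *Neutrino Astrophysics* (Cambridge University Press, 1989).
17. B. Aharmim et al. (SNO), Phys. Rev. C **88**, 025501 (2013).
18. L. C. Stonehill, J. A. Formaggio and R. G. H. Robertson, Phys. Rev. C **69**, 015801 (2004).
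19. G. Fiorentini, M. Lissia and F. Mantovani, Phys. Rep. **453**, 117 (2007).
20. D. Blackwell, Ann. Math. Statist. **24**, 265 (1953).
21. P. Vogel and J. F. Beacom, Phys. Rev. D **60**, 053003 (1999).
22. A. Gando et al. (KamLAND), Phys. Rev. D **88**, 033001 (2013).
23. F. An et al. (JUNO), J. Phys. G **43**, 030401 (2016).
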